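\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thmI}{Indecomposability theorem}
\newtheorem*{thmS}{Stability theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\makeatletter
\def\@seccntformat#1{\S\csname the#1\endcsname\enspace}
\makeatother

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
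\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\title{Stability of direct images and isogeny factors of Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $Y$ be a smooth projective complex curve of genus $g\ge 2$, and let $f:X\to Y$ be a smooth connected cover of degree $r$. A vector bundle $V$ of rank $\rho$ on $X$ has a direct image $f_*V$ of rank $\rho r$ on $Y$. When $X$ is a general spectral curve and $\rho=1$, this gives a dominant rational map from the Jacobian of $X$ to a moduli space of bundles on $Y$, through which generalized theta functions can be compared with classical ones \cite{BNR}. For an arbitrary cover one first has to know that the rational map exists. Beauville conjectured that $f_*V$ is stable for every $f$ and a general $V$ (\cite{B1}, and Conjecture 6.5 of \cite{B2}). His conjecture also has a clause about semistability in genus one, which is not considered here.

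In \cite{B1} the conjecture is verified for \'etale covers, for covers whose degree is small compared with the genus, and for line bundles of small Euler characteristic. Coskun, Larson and Vogt \cite{CLV1} proved it for a general member of each component of the Hurwitz space, by degenerating $X$ to a nodal curve. Their method does not decide the question for a given cover, and the survey \cite{CLV2} records that question as open. We will give a criterion which applies to a given cover, involves only the two Jacobians, and treats all ranks and degrees at once.

The statements use the following notation.

\noindent (1) $J_X$ and $J_Y$ are the Jacobians, $\theta_X$ and $\theta_Y$ their principal polarizations, and $\Nm:J_X\to J_Y$ the norm map. Holomorphic $1$-forms on a curve are identified with those on its Jacobian and carry the norm $\|\omega\|^2=i\int\omega\wedge\bar\omega$. Thus $\|f^*\omega\|^2=r\|\omega\|^2$.

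\noindent (2) A \emph{general} bundle of rank $\rho$ and degree $d$ is one outside a proper closed subset of the irreducible moduli space $\cU_X(\rho,d)$ of stable bundles. We say that \emph{Beauville's conjecture holds for $f$} if, for all $\rho\ge1$ and all $d$, the direct image of a general bundle is stable.

\noindent (3) An \emph{exceptional pair} for $f$ consists of an integer $s$ with $0<s\le r/2$ and a homomorphism $u:J_X\to J_Y$ such that
\begin{equation*}
u\circ f^*=s\cdot\mathrm{id}_{J_Y},\qquad
\|u^*\omega\|^2\le s\,\|\omega\|^2\quad\text{for all }\omega\in H^0(K_Y).
\tag{$*$}
\end{equation*}

\noindent (4) Write $f$ as $X\xrightarrow{f'}Y'\to Y$, where $Y'\to Y$ is the largest \'etale cover through which $f$ factors. Then $f'$ is surjective on fundamental groups. We call $P=J_X/f'^*J_{Y'}$ the Prym variety of $f'$.

\begin{thmI}
For every cover $f$, every rank and every degree, the direct image of a general bundle is indecomposable.
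\end{thmI}

\begin{thmS}
Beauville's conjecture holds for $f$ in each of the following cases:
\begin{enumerate}
\item $f$ has no exceptional pair, or $f'$ has no exceptional pair;
\item $J_{Y'}$ is not an isogeny factor of $P$.
\end{enumerate}
In particular it holds whenever $J_Y\times J_Y$ is not an isogeny factor of $J_X$.
\end{thmS}

These are Theorem 1.1 and Theorem 5.1. They do not settle the whole conjecture: the covers for which both $f$ and $f'$ have exceptional pairs are left undecided. For those covers we obtain indecomposability, and we show that a subbundle violating the stability of the direct image of a general line bundle has rank and corank greater than $\sqrt r-\frac12$ (Corollary 4.1).

Over $\mathbb C$, the Stability theorem contains both the \'etale case of \cite{B1} and the theorem of \cite{CLV1}. It shows that one need only move a single simple branch point. The other branch points may stay in any position, and for a cover of prime degree they may have any ramification. The conjecture then holds, simultaneously in all ranks, for all but finitely many positions of the moving point (Corollary 5.1). The inequality in $(*)$ also reaches covers for which $J_Y$ does occur twice in $J_X$, such as the degeneracy maps between modular curves (Corollary 5.2).

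The proof has three steps. Suppose first that a general $f_*V$ splits as $F\oplus G$. The splitting then survives the infinitesimal Hecke modifications of $V$ over a point $y\in Y$. This produces maps $F\to G$ and $G\to F$ with simple poles at $y$ and known residues. The trace of their product is a function whose only pole is at most a double pole at $y$. Since $g\ge2$ it is constant, and the resulting identity forces $F=0$ or $G=0$. First order persistence of a subbundle is a familiar tool for isomonodromic families (see \cite{LL}).

It follows that a general $f_*V$ is either stable or has a proper socle. In the second case the determinant of the socle depends only on $\det V$ and is compatible with twisting by $J_Y$, so it defines a homomorphism $u$ with $u\circ f^*=s$. Determinants of canonical subbundles were used in a similar way, for normal bundles, in \S2 of \cite{CLV3}. Finally, Bogomolov's inequality on the surfaces $T\times Y$, where $T$ is a curve mapping to $J_X$, bounds the norm of $u$.

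Indecomposability is proved in \S1. The homomorphism $u$ is constructed in \S2 and estimated in \S3. Subbundles of small rank are studied in \S4. The Stability theorem and its applications occupy \S5.

\section{Direct summands of a general direct image}

We fix $\rho$ and $d$. Let $R$ be the open subscheme of a Quot scheme whose quotient is $\cU_X(\rho,d)$. It is smooth and irreducible, and it carries a family $(V_t)_{t\in R}$ whose Kodaira--Spencer maps are surjective.

\begin{notation}
For a bundle $V$ on $X$, put $E=f_*V$ and $\cA=f_*\cEnd(V)\subset\cEnd(E)$. The map
\[
H^1(X,\cEnd(V))=H^1(Y,\cA)\longrightarrow H^1(Y,\cEnd(E))
\]
sends the class of a first order deformation of $V$ to the class of its direct image. One sees this by writing cocycles on the inverse image of an affine covering of $Y$.
\end{notation}

\begin{lemma}
Suppose that the bundles with decomposable direct image are dense in $\cU_X(\rho,d)$. Then there are a bundle $V$ and a decomposition $E=F\oplus G$, with $F,G\ne0$, such that the two maps
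\begin{equation}
H^1(Y,\cA)\to H^1(Y,\cHom(F,G)),\qquad H^1(Y,\cA)\to H^1(Y,\cHom(G,F))
\end{equation}
are zero.
\end{lemma}

\begin{proof}
The pairs $(t,e)$, where $t\in R$ and $e\ne0,1$ is an idempotent endomorphism of $f_*V_t$, form a scheme of finite type over $R$. By assumption one of its irreducible components $Z$, taken with the reduced structure, dominates $R$. By generic smoothness there is a point $(t,e)\in Z$ at which the tangent map of $Z\to R$ is surjective.

Put $V=V_t$, $F=\operatorname{im}e$ and $G=\ker e$. Then $e$ extends to the direct image of every first order deformation of $V$. Hence $\xi e-e\xi=0$ in $H^1(\cEnd(E))$ for every $\xi$ coming from $H^1(\cA)$. Now
\[
\xi e-e\xi=(1-e)\xi e-e\xi(1-e),
\]
and the two terms lie in the distinct direct summands $H^1(\cHom(F,G))$ and $H^1(\cHom(G,F))$. So both vanish.
\end{proof}

Let $Y^\circ\subset Y$ be the set of points $y$ which are not branch points of $f$ and satisfy $h^0(\cO_Y(2y))=1$. Its complement is finite, because $g\ge2$.

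\begin{lemma}
Let $E=F\oplus G$ be a decomposition for which the maps \textup{(1.1)} vanish, and let $e$ be the projector onto $F$. Then
\[
\tr\bigl(e\,a\,(1-e)\,a\bigr)=0
\]
for every $y\in Y^\circ$ and every element $a$ of the fibre $\cA_y$.
\end{lemma}

\begin{proof}
Choose a local coordinate $z$ at $y$. For a bundle $W$ on $Y$, the sequence
\[
0\to W\to W(y)\to W(y)|_y\to0
\]
gives a map $\partial_W:W_y\to H^1(W)$, which sends $w$ to the coboundary of $w/z$. It is functorial in $W$, and $\partial_W(w)=0$ exactly when $w/z$ is the polar part of a section of $W(y)$.

Apply the maps (1.1) to $\partial_{\cA}(a)$. We obtain sections
\[
\alpha\in H^0(\cHom(F,G)(y)),\qquad \beta\in H^0(\cHom(G,F)(y))
\]
with polar parts $(1-e)ae/z$ and $ea(1-e)/z$. The function $\tr(\beta\alpha)$ belongs to $H^0(\cO_Y(2y))$, so it is constant. Its coefficient of $z^{-2}$ is $\tr(ea(1-e)a)$.
\end{proof}

\begin{theorem}
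The direct image of a general bundle of rank $\rho$ and degree $d$ is indecomposable.
\end{theorem}

\begin{proof}
Otherwise take $V$, $F$, $G$ and $e$ as in Lemma 1.1. For $y\in Y^\circ$ we have
\[
E_y=\bigoplus_{f(x)=y}V_x,\qquad \cA_y=\bigoplus_{f(x)=y}\operatorname{End}(V_x).
\]
Let $f(x)=y$, and let $v\in V_x$ and $\lambda\in V_x^*$ satisfy $\lambda(v)=1$. Extend $\lambda$ by zero to the other summands of $E_y$, and put $c(x,v,\lambda)=\lambda(ev)$. The element $a=v\otimes\lambda$ of $\cA_y$ is an idempotent of rank one, so Lemma 1.2 gives
\[
0=\tr(ea)-\tr(eaea)=c-c^2.
\]
The triples $(x,v,\lambda)$ form an irreducible variety, since $X$ is irreducible, and $c$ is a regular function on it. Hence $c$ is identically $0$ or identically $1$. Computing the trace of $e$ in a basis of $E_y$ made of bases of the $V_x$, we find $\rk F=\tr e=c\,\rho r$. Thus $F=0$ or $G=0$, a contradiction.
\end{proof}

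\section{The socle and its determinant}

A property holds at a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets.

\begin{definition}
The socle $\soc(E)$ of a vector bundle $E$ on $Y$ is the sum of all its stable subsheaves of slope $\mu_{\max}(E)$.
\end{definition}

The socle is a nonzero polystable subbundle, and it equals $E$ only when $E$ is polystable. For every line bundle $M$ one has
\begin{equation}
\soc(E\otimes M)=\soc(E)\otimes M,\qquad \mu_{\max}(E/\soc(E))\le\mu(\soc(E)).
\end{equation}

\begin{lemma}
Let $\cE$ be a vector bundle on $S\times Y$, with $S$ an irreducible variety. Over a dense open subset of $S$ there is a subbundle of $\cE$ whose fibre at a very general point $t$ is $\soc(\cE_t)$.
\end{lemma}

\begin{proof}
Choose a countable algebraically closed field $k\subset\mathbb C$ over which $S$, $Y$ and $\cE$ are defined, and put $K=k(S)$. A point $t$ lying on no proper closed subset defined over $k$ is a $k$-embedding $K\subset\mathbb C$. The socle of $\cE_t$ gives a point of a Quot scheme which is fixed by $\operatorname{Aut}(\mathbb C/K)$, so it comes from a subbundle defined over $K$. Any two $k$-embeddings of $K$ differ by an automorphism of $\mathbb C$. Hence the same subbundle serves for all such $t$, and we spread it out.
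\end{proof}

\begin{proposition}
Suppose that the direct image of a general bundle of rank $\rho$ and degree $d$ is not stable. Then there are an integer $s$ with $0<s<r$, a homomorphism $u:J_X\to J_Y$, a bundle $V\in\cU_X(\rho,d)$ and a line bundle $D$ on $Y$ such that
\begin{enumerate}
\item $u\circ f^*=s\cdot\mathrm{id}_{J_Y}$;
\item for very general $L\in J_X$, the socle of $f_*(V\otimes L)$ has rank $\rho s$ and determinant $D\otimes u(L)^{\rho}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Stability is an open condition, so no bundle in $\cU_X(\rho,d)$ has stable direct image. An indecomposable polystable bundle is stable. By Theorem 1.1, the socle of a general direct image is therefore a proper subbundle.

Fix a line bundle $\Lambda$ of degree $d$ on $X$, and let $\cU_\Lambda\subset\cU_X(\rho,d)$ be the locus of bundles with determinant $\Lambda$. After a fixed sufficiently positive twist, each of these bundles is an extension of one fixed line bundle by $\cO_X^{\rho-1}$. Hence there is a family $(V_t)_{t\in S}$, with $S$ open in an affine space, for which $S\to\cU_\Lambda$ is surjective. The map $(t,L)\mapsto V_t\otimes L$ from $S\times J_X$ to $\cU_X(\rho,d)$ is surjective as well.

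Apply Lemma 2.1 to the family $f_*(V_t\otimes L)$. The resulting subbundle has rank $n$ with $0<n<\rho r$, and its determinant is a rational map from $S\times J_X$ to a component of $\Pic(Y)$. A rational map from a smooth variety to an abelian variety is a morphism. It is constant along the rational variety $S$, and along $J_X$ it is a translate of a homomorphism. So there are $D\in\Pic(Y)$ and a homomorphism $U:J_X\to J_Y$ with
\begin{equation}
\det\soc f_*(V_t\otimes L)=D\otimes U(L)\qquad\text{for }(t,L)\in\Omega,
\end{equation}
where $\Omega$ is the complement of a countable union of proper closed subsets, and the socle has rank $n$ on $\Omega$. Let $S_0$ be the projection of $\Omega$ to $S$. For $t\in S_0$, the pair $(t,L)$ lies in $\Omega$ for very general $L$.

Let $M\in J_Y$. Choose $(t,L)\in\Omega$ with $(t,L\otimes f^*M)\in\Omega$. The projection formula, (2.1) and (2.2) give
\begin{equation}
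U(f^*M)=M^{n}.
\end{equation}

Next let $N\in J_X$ satisfy $N^\rho=\cO_X$. Twisting by $N$ is an automorphism of $\cU_\Lambda$, and the image of $S_0$ contains the very general points of $\cU_\Lambda$. Hence there are $t,t'\in S_0$ with $V_{t'}\cong V_t\otimes N$. For very general $L$, both $(t',L)$ and $(t,N\otimes L)$ lie in $\Omega$, and they define the same bundle on $X$. By (2.2), $U(N)$ is trivial.

Thus $U$ kills the $\rho$-torsion, and $U=\rho u$ for a homomorphism $u$. By (2.3), $\rho\,(u\circ f^*)=n\cdot\mathrm{id}$. Looking at the action on $H_1(Y,\mathbb Z)$, we see that $n=\rho s$ for an integer $s$, and that $u\circ f^*=s\cdot\mathrm{id}$. Any $V=V_t$ with $t\in S_0$ satisfies (2).
\end{proof}

\section{Bogomolov's inequality and the norm of $u$}

\begin{notation}
Let $T$ and $C$ be smooth projective curves and $\cH$ a torsion free sheaf on $T\times C$. Let $a(\cH)$ and $b(\cH)$ be the degrees of $\det\cH$ on $T\times\{c\}$ and on $\{t\}\times C$. The line bundle $\det\cH$ defines a morphism from $T$ to a translate of $J_C$. Let $q(\cH)\ge0$ be the degree of the pull-back of $\theta_C$ under this morphism. The component of $c_1(\cH)$ in $H^1(T)\otimes H^1(C)$ has square $-2q(\cH)$, so
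\begin{equation}
\tfrac12\,c_1(\cH)^2=a(\cH)\,b(\cH)-q(\cH).
\end{equation}
\end{notation}

\begin{lemma}
Let $\cH$ be a torsion free sheaf of rank $n$ on $T\times Y$ whose restriction to a general fibre $\{t\}\times Y$ is semistable of slope $\mu$. Then
\[
\ch_2(\cH)\le\mu\,a(\cH)-\frac{q(\cH)}{n}.
\]
\end{lemma}

\begin{proof}
By (3.1), the assertion says that $c_1(\cH)^2-2n\ch_2(\cH)\ge0$. We use Bogomolov's instability theorem (Theorem 7.3.3 of \cite{HL}): if this discriminant is negative, there is a saturated subsheaf $\cH'$ for which the class
\[
\frac{c_1(\cH')}{\rk\cH'}-\frac{c_1(\cH)}{n}
\]
has positive square and positive degree on ample divisors. By the Hodge index theorem such a class has positive degree on $\{t\}\times Y$. Then $\cH'$ destabilizes the general fibre, a contradiction.
\end{proof}

\begin{proposition}
Let $s$ and $u$ be as in Proposition 2.1. Then $s\theta_X-u^*\theta_Y$ is nef, and $\|u^*\omega\|^2\le s\|\omega\|^2$ for every $\omega\in H^0(K_Y)$.
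\end{proposition}

\begin{proof}
Let $\gamma:T\to J_X$ be a morphism from a smooth projective curve. After a translation, which changes no intersection number, we may assume that the conclusion of Proposition 2.1(2) holds for $L=\gamma(t)$ at a very general point $t\in T$. Let $\cP$ be the pull-back to $T\times X$ of a Poincar\'e bundle normalized at a point of $X$, so that $a(\cP)=b(\cP)=0$. Put
\[
\cE=(1\times f)_*(\cP\otimes V).
\]
For general $y$, the restriction of $\cE$ to $T\times\{y\}$ is a direct sum of line bundles of degree zero. In particular $a(\cE)=0$. Since $c_1(\cP)$ and $c_1(\cE)$ have zero intersection with divisors pulled back from $X$ and $Y$, the Grothendieck--Riemann--Roch theorem and (3.1) give
\begin{equation}
\ch_2(\cE)=\tfrac{\rho}{2}\,c_1(\cP)^2=-\rho\deg\gamma^*\theta_X.
\end{equation}

Choose a filtration $0=\cF_0\subset\cF_1\subset\dots\subset\cF_l=\cE$ by saturated subsheaves as follows. On a very general fibre $\{t\}\times Y$, the sheaf $\cF_1$ is the socle (Lemma 2.1), and the remaining steps give the Harder--Narasimhan filtration of the quotient. The sheaves $\cH_i=\cF_i/\cF_{i-1}$ are torsion free and semistable on the general fibre. By (2.1) their slopes there satisfy $\mu_1\ge\dots\ge\mu_l$.

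Restricting to a general $T\times\{y\}$ shows that $a(\cF_i)\le0$ for all $i$. As $a(\cF_l)=0$, summation by parts gives
\begin{equation}
\sum_{i=1}^l\mu_i\,a(\cH_i)=\sum_{i=1}^{l-1}(\mu_i-\mu_{i+1})\,a(\cF_i)\le0.
\end{equation}
By Proposition 2.1(2), $\cH_1$ has rank $\rho s$ and $q(\cH_1)=\rho^2\deg\gamma^*u^*\theta_Y$. We add the inequalities of Lemma 3.1 for the $\cH_i$, and use (3.2), (3.3) and $q(\cH_i)\ge0$ for $i>1$. The result is
\[
-\rho\deg\gamma^*\theta_X\le-\frac{q(\cH_1)}{\rho s}=-\frac{\rho}{s}\deg\gamma^*u^*\theta_Y.
\]
So $s\theta_X-u^*\theta_Y$ is nef.

A nef class on an abelian variety is represented by a semipositive Hermitian form. Hence the differential of $u$ has norm at most $\sqrt s$ for the metrics defined by $\theta_X$ and $\theta_Y$. Up to a universal constant these metrics are dual to the norms on holomorphic forms, and the second assertion follows.
\end{proof}

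\begin{corollary}
If Beauville's conjecture fails for $f$, then $f$ has an exceptional pair.
\end{corollary}

\begin{proof}
Propositions 2.1 and 3.1 give a pair $(s,u)$ satisfying $(*)$, with $0<s<r$. The codifferential of $f^*:J_Y\to J_X$ is the trace on holomorphic forms. So $u^*\omega$ has trace $s\omega$, and $\langle u^*\omega,f^*\omega\rangle=s\|\omega\|^2$. Therefore
\[
\|f^*\omega-u^*\omega\|^2=(r-2s)\|\omega\|^2+\|u^*\omega\|^2\le(r-s)\|\omega\|^2.
\]
Thus $(r-s,\Nm-u)$ also satisfies $(*)$. One of $s$ and $r-s$ is at most $r/2$.
\end{proof}

\section{Subbundles of small rank}

This section concerns line bundles and makes no assumption on the cover. Let $h$ be the genus of $X$. A bundle of small slope can have sections after every twist, as Raynaud showed in \cite{Ra}. The next lemma limits this phenomenon in terms of the rank.

\begin{lemma}
Let $N$ be a bundle of rank $n$ on $X$. If $H^0(N\otimes L)\ne0$ for every $L\in\Pic^m(X)$, then $\mu_{\max}(N)+m\ge h-n+1$.
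\end{lemma}

\begin{proof}
For a line bundle $L$, let $N_L\subset N$ be the subbundle such that $N_L\otimes L$ is generically generated by $H^0(N\otimes L)$. Let $c(k)$ be its rank for general $L$ of degree $k$. We have $N_L\subset N_{L(x)}$ for $x\in X$, so $c$ is nondecreasing. Since $1\le c(m)$ and $c(m+n)\le n$, there is a $k$ with $m\le k\le m+n-1$ and $c(k)=c(k+1)$.

For a general pair $(L,x)$ with $\deg L=k$ we then have $N_L=N_{L(x)}$. So the rational map $L\mapsto N_L$, from $\Pic^{k+1}(X)$ to a Quot scheme of $N$, is invariant under translation by a general class $x-x'$. These classes generate $J_X$, and the map is constant. Call its value $N'$; it is also $N_L$ for general $L$ of degree $k$.

The pair $(L(x),x)$ is general, so the sections of $N'\otimes L(x)$ generate its fibre at $x$. Hence $h^1(N'\otimes L)=h^1(N'\otimes L(x))$. By Serre duality, every section of $N'^*\otimes L^{-1}\otimes K_X$ vanishes at the general point $x$. Thus $h^1(N'\otimes L)=0$, and
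\[
\chi(N'\otimes L)=h^0(N'\otimes L)\ge\rk N'.
\]
This says that $\mu(N')+k\ge h$, and the lemma follows.
\end{proof}

\begin{proposition}
Let $L$ be a general line bundle of degree $d$ on $X$. Every stable subbundle $F\subset f_*L$ of rank $n$ satisfies
\[
r\bigl(\mu(f_*L)-\mu(F)\bigr)\ge(r-n^2)(g-1)-n+1.
\]
\end{proposition}

\begin{proof}
Only finitely many ranks and degrees of subbundles can violate the inequality. So we may fix the rank and degree, and assume that a dense set of $L\in\Pic^d(X)$ admits such a subbundle.

Stable bundles of rank $n$ and fixed degree on $Y$ have $k=n^2(g-1)+1$ moduli. Hence for one of them, say $F$, the closed set
\[
Z=\{L\in\Pic^d(X):H^0(f^*F^*\otimes L)\ne0\}
\]
is nonempty and has a component of codimension at most $k$. Adding the curve $X$ to a proper irreducible subvariety of a component of $\Pic(X)$ raises its dimension, because $X$ generates $J_X$. It follows that every line bundle of degree $d+k$ has the form $L(x_1+\dots+x_k)$ with $L\in Z$.

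The bundle $N=f^*F^*$ is semistable of slope $-r\mu(F)$. Lemma 4.1, with $m=d+k$, gives $-r\mu(F)+d+k\ge h-n+1$. It remains to substitute $r\mu(f_*L)=d-(h-1)+r(g-1)$.
\end{proof}

\begin{corollary}
Let $L$ be general and let $0\ne F\subsetneq f_*L$ be a subbundle with $\mu(F)\ge\mu(f_*L)$. Then $F$ and $f_*L/F$ both have rank greater than $\sqrt r-\frac12$.
\end{corollary}

\begin{proof}
The bundle $F$ contains a stable subbundle of slope at least $\mu(f_*L)$. If its rank is $n$, Proposition 4.1 gives $r\le n^2+n-1$, so $n>\sqrt r-\frac12$. For the quotient, apply the same argument to $(f_*L)^*=f_*(L^{-1}\otimes K_X\otimes f^*K_Y^{-1})$.
\end{proof}

\section{The stability theorem and its applications}

We return to the factorization $X\xrightarrow{f'}Y'\xrightarrow{\pi}Y$ of the Introduction, and write $r'=\deg f'$.

\begin{lemma}
If Beauville's conjecture holds for $f'$, it holds for $f$.
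\end{lemma}

\begin{proof}
On a compact Riemann surface with a given K\"ahler form, a bundle is polystable if and only if it has a Hermitian--Einstein metric (the Narasimhan--Seshadri theorem, in the form of \cite{Do}). Give $Y'$ the pull-back of a K\"ahler form on $Y$. For general $V$ the stable bundle $f'_*V$ has such a metric. Since $\pi$ is \'etale, the induced metric on $f_*V=\pi_*f'_*V$ is again Hermitian--Einstein. So $f_*V$ is polystable. It is indecomposable by Theorem 1.1, hence stable.
\end{proof}

\begin{lemma}
Let $(s,u)$ be an exceptional pair for $f'$. Then
\[
w=r'u-s\Nm_{f'}:J_X\to J_{Y'}
\]
is surjective and vanishes on $f'^*J_{Y'}$.
\end{lemma}

\begin{proof}
We have $w\circ f'^*=r's-sr'=0$. Let $p:J_{Y'}\to A$ be the quotient by the image of $w$. Then $r'\,p\circ u=s\,p\circ\Nm_{f'}$.

The map $\Nm_{f'}$ is surjective on integral first homology, because $f'$ is surjective on fundamental groups. So is $p$, because its kernel is connected. Hence
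\[
s\,H_1(A,\mathbb Z)\subset r'H_1(A,\mathbb Z).
\]
As $0<s<r'$, this forces $A=0$.
\end{proof}

\begin{theorem}
Suppose that Beauville's conjecture fails for $f$. Then both $f$ and $f'$ have exceptional pairs, $J_{Y'}$ is an isogeny factor of $P$, and $J_Y\times J_Y$ is an isogeny factor of $J_X$.
\end{theorem}

\begin{proof}
By Lemma 5.1 the conjecture also fails for $f'$. Corollary 3.1 gives the exceptional pairs, and Lemma 5.2 gives a surjection $P\to J_{Y'}$. Finally, $J_X$ is isogenous to $J_{Y'}\times P$, and $J_Y$ is an isogeny factor of $J_{Y'}$.
\end{proof}

\begin{corollary}
Let $f_t:X_t\to Y$ be an algebraic family of smooth connected covers, parametrized by a smooth connected curve $B$. Let $\Sigma\subset Y$ be finite and $b:B\to Y\smallsetminus\Sigma$ nonconstant. Assume that for every $t$
\begin{enumerate}
\item $f_t$ is unramified outside $\Sigma\cup\{b(t)\}$, and over $b(t)$ it has a single ramification point, of index two;
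\item every intermediate cover of $f_t$ which is unramified over $b(t)$ is \'etale over $Y$.
\end{enumerate}
Then Beauville's conjecture holds for $f_t$ for all but finitely many $t$.
\end{corollary}

\begin{proof}
After a finite \'etale base change, the maps $f'_t:X_t\to Y'$ form a family with fixed target. Homomorphisms $J_{X_t}\to J_{Y'}$ of bounded norm have graphs of bounded degree, so they form a scheme of finite type over $B$. The set of $t$ for which $f'_t$ has an exceptional pair is therefore constructible. By Theorem 5.1 it is enough to show that it is not cofinite. Suppose that it is.

Choose a coordinate disc $\{|z|<1\}$ in $Y\smallsetminus\Sigma$, and a disc $\Delta\subset B$ which $b$ maps isomorphically onto $\{|z|<\epsilon\}$, with $\epsilon<1$. We use $t=z(b(t))$ as coordinate on $\Delta$. Outside $\{|z|\le\epsilon\}$ the covers $X_t$, $t\in\Delta$, are identified with one another. Their integral cohomology groups are also identified.

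There are only countably many maps $H^1(Y',\mathbb Z)\to H^1(X_t,\mathbb Z)$. So one of them is induced by the homomorphism $w$ of Lemma 5.2 for uncountably many $t$. Apply it to a nonzero holomorphic form on $Y'$. We obtain a nonzero constant class, with trace zero on $Y'$, which has type $(1,0)$ for uncountably many $t$, and hence for all $t\in\Delta$. Let $\eta_t$ be the holomorphic form representing it.

Let $\dot\eta_t$ be the derivative of $\eta_t$ in $t$, the point of $Y$ being held fixed. It is holomorphic away from the moving ramification point. Near that point write $z=t+v^2$ and $\eta_t=d_v\varphi(t,v)$. Then
\[
\dot\eta_t=d_v\Bigl(\frac{\partial\varphi}{\partial t}-\frac1{2v}\frac{\partial\varphi}{\partial v}\Bigr).
\]
The periods of $\dot\eta_t$ vanish, since those of $\eta_t$ are constant. So $\dot\eta_t$ is the differential of a function on $X_t$ with at most one simple pole. That function is constant, and $\dot\eta_t=0$. Thus $\eta_t=\eta$ is independent of $t$ outside $\{|z|\le\epsilon\}$.

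Over the annulus $\epsilon<|z|<1$ the cover has one component of degree two. Let $\sigma$ be its involution, and put
\[
Q=\bigl((\eta-\sigma^*\eta)/dz\bigr)^2.
\]
This is a function on the annulus. For each $t\in\Delta$ it is the square of an odd meromorphic function of $v=\sqrt{z-t}$. Hence it extends meromorphically to $\{|z|<1\}$, and the extension is either zero or of odd order at $z=t$. The extension does not depend on $t$, so $Q=0$.

Fix $t$ and a nonzero form $\omega$ on $Y$. We have shown that $\eta_t/f_t^*\omega$ is a function of $z$ near the moving ramification point. The field which it generates over $\mathbb C(Y)$ therefore defines an intermediate cover unramified over $b(t)$. By (2) this field lies in $\mathbb C(Y')$. So $\eta_t$ is pulled back from $Y'$. Its trace is zero, hence $\eta_t=0$, a contradiction.
\end{proof}

\begin{remark}
Condition (2) follows from (1) when $r$ is prime, whatever the ramification over $\Sigma$. It also holds when all branch points are simple, for then a ramified intermediate cover must be $X_t$ itself. This gives the theorem of \cite{CLV1} for $g\ge2$ over $\mathbb C$. The \'etale case of \cite{B1} is the case $P=0$ of Theorem 5.1.
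\end{remark}

In the last application $J_Y\times J_Y$ is a subvariety of $J_X$, and it is the inequality in $(*)$ that excludes exceptional pairs.

\begin{corollary}
Let $Y=X_1(N)$ have genus at least two, let $p\ge17$ be a prime not dividing $N$, and let $X$ be the modular curve of $\Gamma_1(N)\cap\Gamma_0(p)$. Then Beauville's conjecture holds for both degeneracy maps $\alpha,\beta:X\to Y$.
\end{corollary}

\begin{proof}
Both maps have degree $p+1$. We use three known facts.
\begin{enumerate}
\item The map $\alpha^*+\beta^*:J_Y\times J_Y\to J_X$ is injective (Ihara's lemma, see \S4 of \cite{Ri}). Dually, the kernel $A$ of $(\alpha_*,\beta_*):J_X\to J_Y\times J_Y$ is connected.
\item At $p$, the variety $J_Y$ has good reduction and $A$ has purely toric reduction \cite{DR}. Hence $\Hom(A,J_Y)=0$ over $\mathbb C$.
\item The Hecke operator $T_p$ on $H^0(K_Y)$ is normal, and its eigenvalues have absolute value at most $2\sqrt p$ (Eichler, Shimura, Igusa). Hence $|\langle\alpha^*\omega_1,\beta^*\omega_2\rangle|\le2\sqrt p\,\|\omega_1\|\,\|\omega_2\|$.
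\end{enumerate}

Let $(s,u)$ be an exceptional pair for $\alpha$ or $\beta$. By (1) and (2), $u=a\alpha_*+b\beta_*$ with endomorphisms $a,b$ of $J_Y$, not both zero. By (3),
\[
\|u^*\omega\|^2\ge(p+1-2\sqrt p)\bigl(\|a^*\omega\|^2+\|b^*\omega\|^2\bigr).
\]
A nonzero endomorphism $a$ has operator norm at least $1$. Indeed, if $\dagger$ is the Rosati involution, the product of the nonzero eigenvalues of $a^\dagger a$ on $H_1(Y,\mathbb Z)$ is a positive integer. So $(*)$ gives
\[
p+1-2\sqrt p\le s\le\frac{p+1}{2},
\]
which is false for $p\ge17$. Theorem 5.1 now applies.
\end{proof}

\begin{thebibliography}{CLV3}

\bibitem[B1]{B1} A. Beauville, \emph{On the stability of the direct image of a generic vector bundle}, preprint (2000).

\bibitem[B2]{B2} A. Beauville, \emph{Vector bundles on curves and theta functions}, Adv. Stud. Pure Math. \textbf{45} (2006), 145--156.

\bibitem[BNR]{BNR} A. Beauville, M.S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

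\bibitem[CLV1]{CLV1} I. Coskun, E. Larson and I. Vogt, \emph{Generic Beauville's conjecture}, arXiv:2307.04730.

\bibitem[CLV2]{CLV2} I. Coskun, E. Larson and I. Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem[CLV3]{CLV3} I. Coskun, E. Larson and I. Vogt, \emph{The normal bundle of a general canonical curve of genus at least 7 is semistable}, arXiv:2203.13211.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[Do]{Do} S.K. Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. \textbf{18} (1983), 269--277.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[LL]{LL} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024), 683--729.

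\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Ri]{Ri} K. Ribet, \emph{Congruence relations between modular forms}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), 503--514.

\end{thebibliography}

\end{document}
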